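\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[5 points on $\bbP^1$ and uniform boundedness]{The moduli space of 5 points on $\bbP^1$ and uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each prime $\ell$ the $\ell$-primary torsion of the Jacobians of all Picard curves over $\bbQ$ is bounded. We also extend Manin's theorem on $\ell$-power isogenies to cyclic covers of $\bbP^1$ branched at 5 rational points, and bound the $\ell$-primary Brauer groups in a family of $K3$ surfaces with two moduli. No semistability is assumed.
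\end{abstract}
\maketitle

\section{Introduction}
In this paper we use the complex ball uniformization of the moduli space of 5 points on $\bbP^1$ to prove uniform boundedness theorems over number fields.

Manin \cite{Ma} showed that over a fixed number field the $\ell$-primary torsion of elliptic curves is bounded, and so is the degree of a cyclic $\ell$-power isogeny in the absence of complex multiplication. The torsion bound is expected for abelian varieties of any given dimension, and V\'arilly-Alvarado \cite{V} has conjectured an analogue for Brauer groups of $K3$ surfaces. For families over a curve the $\ell$-primary statements are theorems of Cadoret--Tamagawa \cite{CT1}, \cite{CT2} and Cadoret--Charles \cite{CC}. Over a base of dimension two they are open in general.

We treat three families whose moduli space is a rational surface uniformized by the ball: the curves of Picard, the plane quintics of Shimura \cite{S1} (see \cite{DM} for both), and the $K3$ surfaces of Kond\=o \cite{K}. Let $k$ be a number field and $\ell$ a prime. A {\it Picard curve} over $k$ is a curve $y^3=f(x)$ with $f\in k[x]$ a separable quartic.

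\subsection{Theorem}\label{A}
{\it Assume that $\sqrt{-3}\notin k$ or that $\ell\not\equiv1 \bmod 3$. Then the order of the $\ell$-primary torsion of $J(k)$ is bounded as $J$ runs over the Jacobians of all Picard curves over $k$. In particular this holds for $k=\bbQ$ and every $\ell$.}

\subsection{Theorem}\label{B}
{\it Let $p=3$ or $5$, and assume that $k$ contains a primitive $p$-th root of unity $\zeta$. There is an integer $m=m(k,\ell)$ with the following property. Let $J$ be the Jacobian of
$$y^3=c\prod_{i=1}^4(x-\lambda_i)\quad(p=3),\qquad y^5=c\prod_{i=1}^5(x-\lambda_i)\quad(p=5),$$
where $c\in k^*$ and the $\lambda_i\in k$ are distinct. If $J[\ell^m]$ has a Galois stable $\bbZ[\zeta]$-submodule which is isomorphic to $\bbZ[\zeta]/\ell^m$ and isotropic for the Weil pairing, then $J$ is of CM type over $\bar k$.}

\medskip
For distinct $\lambda_1,\dots,\lambda_5$ put $c(\lambda)=\prod_{i\in\bbZ/5}(\lambda_i-\lambda_{i+1})$. Let $X_\lambda$ be the minimal resolution of the double plane
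\begin{equation}\label{K3}
s^2=x_0\Big(x_0^5-c(\lambda)^2\prod_{i=1}^5(x_1-\lambda_ix_2)\Big).
\end{equation}
Over $\bbC$ these are the $K3$ surfaces of \cite{K}. The factor $c(\lambda)^2$ makes the $k$-isomorphism class depend only on the point of the moduli space $M_{0,5}$. Let $\Br_0(X_\lambda)$ be the image of $\Br(k)$ in $\Br(X_\lambda)$.

\subsection{Theorem}\label{C}
{\it The order of the $\ell$-primary part of $\Br(X_\lambda)/\Br_0(X_\lambda)$ is bounded as $\lambda$ runs over $M_{0,5}(k)$. Outside a proper Zariski closed subset of $M_{0,5}$, the Picard group of $X_\lambda$ over $k$ has rank $10$.}

\medskip
The closest earlier work is that of Dimitrov and Ramakrishnan \cite{DR1}, \cite{DR2}. For $\ell$ inert they prove a statement like Theorem \ref{B} for abelian threefolds of Picard type which are semistable outside a fixed finite set of primes, or for which a certain Galois character is trivial. Our curves have non-semistable reduction at arbitrarily many primes. We follow the strategy of these authors, which is to find holomorphic 1-forms on level covers and to apply a theorem of Faltings. That derivatives of theta functions give 1-forms on ball quotients goes back to Shimura \cite{S2} and Kazhdan \cite{Ka}.

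The difficulty is that these 1-forms transform with a character $\kappa$, while the stabilizer of a torsion point contains complex reflections however deep the level is. Hence $\kappa$ cannot be removed by an unramified cover of the ball quotient. Our main observation is that for the above curves $\kappa$ factors through the determinant, and that the stabilizer of an isotropic vector $P$ acts on $P^\perp/P$ by the determinant. Translating the theta function in this direction cancels $\kappa$ (Theorem \ref{Main}). For the $K3$ surfaces, $\kappa$ is cancelled by the factor $c(\lambda)^2$ (Lemma \ref{thomae}). The cases we do not reach are listed in \S\ref{problems}.

Throughout, $p=3$ or $5$, $\calO=\bbZ[\zeta]$, and $\mu$ is the group of the $2p$ roots of unity in $\calO$. For a $\bbZ$-module $M$ we put $M_\ell=M\otimes\bbZ_\ell$. For a smooth connected complex variety $Z$, $q(Z)$ is the dimension of the space of holomorphic 1-forms on a smooth compactification.

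\section{Cyclic covers and the complex ball}

\subsection{The curves}\label{curves}
For $p=3$ let $S$ be the space of separable quartics $f=x^4+a_2x^2+a_3x+a_4$. For $p=5$ let $S$ be the space of separable binary quintic forms $f$. Over $S$ we have the family of curves $y^p=f$, on whose Jacobians $\calO$ acts. Every Picard curve over $k$ is $k$-isomorphic to a member of the first family.

Let $G=\bbG_m$, acting on $(a_2,a_3,a_4)$ with weights $(6,9,12)$, if $p=3$, and let $G={\rm GL}(2)$ if $p=5$. Points in one $G(k)$-orbit give $k$-isomorphic curves, compatibly with $\zeta$. The orbit space $S/G$ is a surface, the quotient of $M_{0,5}$ by a finite group.

\subsection{The period domain}\label{ball}
We recall the following from \cite{S1}, \cite{DM}. The first homology $L$ of a fibre is a free $\calO$-module of rank 3. The intersection form $\Psi$ is unimodular and satisfies $\Psi(ax,y)=\Psi(x,\bar ay)$. Let ${\rm U}(L)$ be the group of $\calO$-linear isometries. Its determinant takes values in $\mu$.

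The $\zeta$-eigenspaces of $L_\bbC$ are orthogonal for the hermitian form $\langle x,y\rangle=2i\Psi(x,\bar y)$. One of them, $V$, has signature $(2,1)$, and those other than $V,\bar V$ are definite. The ball $\calB$ is the set of negative lines $\tau\subset V$. Let $\tau^\perp\subset V$ be the orthogonal complement of $\tau$, let $F'$ be the sum of the negative definite eigenspaces, and put
$$F_\tau=\tau\oplus\overline{\tau^\perp}\oplus F'.$$
The second summand is the $\Psi$-annihilator of $\tau$ in $\bar V$, so $F_\tau$ varies holomorphically. The identification $L_\bbR=L_\bbC/F_\tau$ makes $L_\bbR/L$ a principally polarized abelian variety. Its Riemann form is $H_\tau(x,y)=\langle x^+,y^+\rangle$, where $x^+$ is the component of $x$ in $\bar F_\tau$.

The Jacobians of our curves are of this form, and the period map is locally an isomorphism from $M_{0,5}$ to $\calB$. The space $F_\tau$ is identified with the holomorphic forms on the curve. The line $\tau$ is spanned by $dx/y$ if $p=3$ and by $dx/y^2$ if $p=5$. For $p=5$ the quotient $\calB/{\rm U}(L)$ is compact.

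\subsection{Lemma}\label{det}
{\it Let $\Gamma\subset{\rm U}(L)$ be the monodromy group of the family over $S$. Every character of $\Gamma$ has the form $\nu\circ\det$, with $\nu$ a character of $\mu$.}

\begin{proof}
The space $S$ is the complement of an irreducible hypersurface in an affine space. So $\Gamma^{\rm ab}$ is generated by the monodromy $h$ of a small loop around it. The corresponding degeneration is locally $y^p=x^2-\varepsilon$. Its vanishing lattice is a unimodular $\calO$-submodule of rank one, on which $h$ acts by a primitive $2p$-th root of unity, and $h$ is trivial on the orthogonal complement. Thus $h$ has order $2p$ and $\det h$ generates $\mu$. Hence $\det:\Gamma^{\rm ab}\to\mu$ is an isomorphism.
\end{proof}

\section{Theta functions and holomorphic 1-forms}

\subsection{Theta functions}
For a smooth function $f$ on $L_\bbR$, $y\in L_\bbC$ and $u\in L_\bbR$, put
$$\nabla_yf(x)=\partial_yf(x)+\pi i\Psi(x,y)f(x),\qquad T_uf(x)=e^{\pi i\Psi(u,x)}f(x+u).$$
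Then $T_u$ commutes with $\nabla_y$, and
\begin{equation}\label{heis}
T_uT_v=e^{\pi i\Psi(v,u)}T_{u+v}.
\end{equation}
The functions killed by $\nabla_y$ for all $y\in F_\tau$ are $f=e^{-\pi H_\tau(x,x)/2}\vartheta(x)$ with $\vartheta$ entire on $L_\bbC/F_\tau$. For them we have
\begin{equation}\label{nabla}
\nabla_yf(x)=e^{-\pi H_\tau(x,x)/2}\big(\partial_y\vartheta(x)-\pi H_\tau(y,x)\vartheta(x)\big),
\end{equation}
where $y$ is read modulo $F_\tau$.

Fix a semicharacter $\alpha$ of finite order $N$, that is, a map $\alpha:L\to\bbC^*$ with $\alpha^N=1$ and $\alpha(l+l')=(-1)^{\Psi(l,l')}\alpha(l)\alpha(l')$. Its stabilizer $\Gamma_\alpha$ has finite index in ${\rm U}(L)$. The above functions $f$ which satisfy $T_lf=\alpha(l)f$ for all $l\in L$ form a line $\calM_\tau$. Indeed the condition says that $\vartheta$ is a canonical theta function for the principal line bundle with Appell--Humbert data $(H_\tau,\alpha)$ (\cite{BL}, Chapter 3).

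We shall work with functions $f(\tau,x)$ on $\calB\times L_\bbR$ which are holomorphic in $\tau$ and take values in the line $\tau\subset V$. The group ${\rm U}(L)$ acts on them by $(\gamma f)(\tau,x)=\gamma\big(f(\gamma^{-1}\tau,\gamma^{-1}x)\big)$, and $\gamma T_u=T_{\gamma u}\gamma$.

\subsection{Lemma}\label{theta}
{\it There are such a function $\theta$, with $\theta(\tau,\cdot)$ a generator of $\calM_\tau\otimes\tau$ for every $\tau$, and a character $\kappa$ of $\Gamma_\alpha$ of finite order, such that $\gamma\theta=\kappa(\gamma)\theta$.}

\begin{proof}
Choose a symplectic basis of $L$. Riemann's theta series with real characteristics gives a holomorphic generator $\theta_0$ of the line bundle $\calM$. The product $dz$ of the normalized differentials generates $\det F$. By the theta transformation formula (\cite{BL}, \S8.5, \S8.6), each $\gamma\in\Gamma_\alpha$ multiplies $\theta_0^{2}\otimes dz$ by a root of unity.

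The exact sequence $0\to\overline{\tau^\perp}\to\bar V\to\tau^*\to0$ gives $\det F_\tau=\tau^{\otimes2}\otimes\det\bar V\otimes\det F'$, and $\gamma$ acts on the last two factors by roots of unity. As $\calB$ is simply connected, $dz$ is the product of a constant and the square of a holomorphic generator $t(\tau)$ of $\tau$. Put $\theta=\theta_0\otimes t$. Then $\gamma\theta/\theta$ is a root of unity, and $\kappa$ has finite order because $\Gamma_\alpha$ is finitely generated.
\end{proof}

\subsection{$\ell$-adic translations}\label{trans}
Put $L_0=2NL$ and $\Lambda=L_0[1/\ell]$, and let $\calT$ be the complex span of the functions $T_v\theta$, $v\in\Lambda$. Let $f\in\calT$ and $u\in\Lambda$. By \eqref{heis}, for large $a$ we have
$$T_lf=f,\qquad T_{u+l}f=T_uf\qquad(l\in\ell^aL_0),$$
where $a$ depends only on $f$ and on the denominator of $u$. Therefore $u\mapsto T_uf$ extends to a locally constant map $L\otimes\bbQ_\ell\to\calT$. We keep the notation $T_u$ for $u\in L\otimes\bbQ_\ell$. By approximation, $\gamma T_u=T_{\gamma u}\gamma$ for $\gamma\in\Gamma_\alpha$, and $T_uT_v=T_{u+v}$ whenever $\Psi(u,v)=0$. It follows that every element of $\calT$ is fixed by a subgroup of finite index in ${\rm U}(L)$.

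Functions $T_v\theta$ with $v$ distinct modulo $L_\ell$ are linearly independent. Indeed we may take $v\in\Lambda$. Then $T_v\theta$ is an eigenvector of each $T_l$, $l\in L$, with eigenvalue $\alpha(l)e^{2\pi i\Psi(v,l)}$, and $\Psi$ is unimodular.

\subsection{The 1-forms}
For $f\in\calT$, the linear map $V\to\tau$, $\xi\mapsto\nabla_\xi f(\tau,0)$, vanishes on $\tau$. So it belongs to $\Hom(V/\tau,\tau)$, the cotangent space of $\calB$ at $\tau$. This defines a holomorphic 1-form $\omega(f)$ on $\calB$. If $\gamma f=f$, then $\omega(f)$ is $\gamma$-invariant. The same definition applies to the real translates $T_uf$, $u\in L_\bbR$, and $\omega(T_uf)$ is given by $\xi\mapsto\nabla_\xi f(\tau,u)$.

\subsection{Proposition}\label{infinite}
{\it Let $f\in\calT$ and $Q\in L\otimes\bbQ_\ell$ be non-zero. Then the forms $\omega(T_uf)$, $u\in\bbQ_\ell Q$, span a space $W$ of infinite dimension.}

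\begin{proof}
Assume that $\dim W<\infty$.

{\it Step} 1. Take $a$ such that $T_lf=f$ for $l\in\ell^aL_0$, and put
$$U=\Lambda\cap\big(\bbQ_\ell Q+\ell^a(L_0)_\ell\big).$$
For $u\in U$, the function $T_uf$ is a multiple of some $T_{u_0}f$ with $u_0\in\bbQ_\ell Q$, so $\omega(T_uf)\in W$. The group $U/\ell^aL_0$ is an infinite subgroup of the torus $L_\bbR/\ell^aL_0$, so its closure contains a circle. Thus the closure of $U$ in $L_\bbR$ contains a line $\bbR w$ with $0\ne w\in L$. Since $W$ is closed under pointwise limits,
\begin{equation}\label{line}
\omega(T_{rw}f)\in W\qquad(r\in\bbR).
\end{equation}
In the rest of the proof all translations are real.

{\it Step} 2. We show that $f$ does not vanish identically on $\calB\times\bbR w$. Otherwise it vanishes on $\calB\times\bbR\gamma w$ for all $\gamma$ in the stabilizer $\Gamma'$ of $f$. By Borel's density theorem, the Zariski closure of $\Gamma'$ over $\bbQ$ contains the special unitary group. This group is connected and acts irreducibly on the $\bbQ$-vector space $L\otimes\bbQ$. Hence for finitely many non-zero linear forms $\chi_j:L\to\bbQ$ there is $\gamma\in\Gamma'$ with $\chi_j(\gamma w)\ne0$ for all $j$. By Weyl's criterion, a sequence of the circles $\bbR\gamma w$ is equidistributed in $L_\bbR/\ell^aL_0$. As $|f(\tau,\cdot)|$ is a continuous function on this torus, we get $f=0$, a contradiction.

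Replacing $f$ by some $T_{r_0w}f$ preserves \eqref{line} and the periodicity of $|f|$ and $|\nabla_\xi f|$. So we may assume that $f(\tau,0)$ is not identically zero.

{\it Step} 3. The component $w_V$ of $w$ in $V$ is non-zero because $w$ is rational. Let $\Omega\subset\calB$ be the non-empty open set where $f(\tau,0)\ne0$ and $w_V\notin\tau$. For $\tau\in\Omega$ choose a generator $t$ of $\tau$, by which we regard $f(\tau,\cdot)$ as a scalar function. Choose also $\xi\in\tau^\perp$ with $H_\tau(\xi,w)=\langle\xi,w_V\rangle\neq0$. Put
$$g_\tau(r)=\nabla_\xi f(\tau,rw),\qquad h(\tau)=H_\tau(w,w)={\rm const}+\frac{2|\langle w_V,t\rangle|^2}{|\langle t,t\rangle|}.$$
The number $g_\tau(r)$ is the value of $\omega(T_{rw}f)$ on a tangent vector independent of $r$. By \eqref{line}, the functions $g_\tau$ span a space of dimension at most $\dim W$.

By \eqref{nabla}, $g_\tau$ is the restriction to $\bbR$ of the entire function
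$$e^{-\pi h(\tau)r^2/2}\big(\partial_\xi\vartheta(rw)-\pi rH_\tau(\xi,w)\vartheta(rw)\big),$$
where $rw$ is now a complex multiple in $L_\bbC/F_\tau$. Let $\rho$ be real, and let $x_\rho\in L_\bbR$ be the point corresponding to $i\rho w$. Applying \eqref{nabla} at $x_\rho$ we find
$$g_\tau(i\rho)=e^{\pi h(\tau)\rho^2}\big(\nabla_\xi f(\tau,x_\rho)-2\pi i\rho\,H_\tau(\xi,w)f(\tau,x_\rho)\big).$$
Both $|f|$ and $|\nabla_\xi f|$ are bounded. Along a suitable sequence $\rho\to\infty$ the point $x_\rho$ tends to $0$ in the torus, and then $|f(\tau,x_\rho)|\to|f(\tau,0)|\neq0$. Hence
$$\limsup_{\rho\to\infty}\rho^{-2}\log|g_\tau(i\rho)|=\pi h(\tau).$$
Entire functions with distinct values of this limit are linearly independent. But $h$ is real analytic and non-constant, so it takes infinitely many values on $\Omega$. This is a contradiction.
\end{proof}

\section{The irregularity of level covers}

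\subsection{Level covers}\label{covers}
Let $Z$ be a smooth connected complex variety with a morphism $Z\to S$ such that $Z\to S/G$ is dominant. Let $\Gamma$ be the monodromy group over $Z$. A subgroup $\Gamma'\subset\Gamma$ of finite index defines a finite \'etale cover $Z(\Gamma')$.

Suppose that the curves over $Z$, of genus $g$, carry a line bundle $M$ of degree $g-1$ which differs from a theta characteristic by a torsion class. The divisor $\Theta_M=\{x:h^0(M\otimes x)>0\}$ on the Jacobian defines a semicharacter $\alpha$ of finite order. It is locally constant on $Z$, so $\Gamma\subset\Gamma_\alpha$. Note that $\theta(\tau,0)\ne0$ if $h^0(M)=0$.

\subsection{Lemma}\label{extend}
{\it Assume that $\Gamma\subset\Gamma_\alpha$. If $f_1,\dots,f_r\in\calT$ are fixed by $\Gamma'$ and the $\omega(f_j)$ are linearly independent, then $q(Z(\Gamma'))\ge r$.}

\begin{proof}
The image of the period map contains an open set, so the $\omega(f_j)$ pull back to independent forms on $Z(\Gamma')$. We must show that these extend to a compactification. Take a neat subgroup $\Gamma''$ of finite index in ${\rm U}(L)$ fixing all $f_j$. The forms descend to $\calB/\Gamma''$, which is projective if $p=5$.

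If $p=3$, the toroidal boundary consists of disjoint elliptic curves $D$. Each has as a neighbourhood a disc bundle in its normal bundle $N_D$, which is negative. In the Laurent expansion of a 1-form along $D$, the term of order $n$ is a section of $\Omega^1(\log D)|_D\otimes N_D^{-n}$. Since $\Omega^1(\log D)|_D$ is an extension of trivial bundles, this term vanishes for $n<0$. So the form has logarithmic poles, with constant residues $c_D$. The class $\sum c_D[D]$ is zero and $D^2<0$, hence all $c_D$ vanish.

Thus in both cases the forms are regular on a smooth projective model. The map $Z(\Gamma'\cap\Gamma'')\to\calB/\Gamma''$ is algebraic by Borel \cite{Bo}, so their pull-backs are regular on a smooth compactification of $Z(\Gamma'\cap\Gamma'')$. Taking traces gives the same for $Z(\Gamma')$.
\end{proof}

\subsection{Isotropic vectors}
We call $P\in L_\ell$ {\it admissible} if $\calO_\ell P$ is a free direct summand of rank one on which $\Psi$ vanishes. Similarly, an element of $L/\ell^m$ is admissible if it generates an isotropic submodule isomorphic to $\calO/\ell^m$. Fix a prime $\mathfrak l$ of $\calO$ over $\ell$, and denote $\mathfrak l$-components by a subscript. Put
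$$A=\{a\in\calO_\ell: a^p=1,\ a_{\mathfrak l}=1\}.$$
The $p$-torsion of $\calO_\ell^*$ is $\langle\zeta\rangle\times A$. We define
\begin{align*}
\Gamma(P,m)&=\{\gamma\in\Gamma:\gamma P\equiv P\bmod\ell^m\},\\
\Gamma_A(P,m)&=\{\gamma\in\Gamma:\gamma P\equiv aP\bmod\ell^m\text{ for some }a\in A\}.
\end{align*}

\subsection{Main theorem}\label{Main}
{\it $(1)$ Let $Z$ be as in \ref{covers}. Assume that $\Gamma\subset\Gamma_\alpha$ and $\kappa|\Gamma=1$ for some $\alpha$. Then $q(Z(\Gamma(P,m)))\to\infty$ as $m\to\infty$, for every non-zero $P\in L_\ell$.

$(2)$ Let $Z=S$. Then $q(S(\Gamma_A(P,m)))\to\infty$ as $m\to\infty$, for every admissible $P\in L_\ell$.}

\begin{proof}
(1) Let $u\in\bbQ_\ell P$ and $\gamma\in\Gamma(P,m)$. Then $\gamma T_u\theta=T_{\gamma u}\theta$, and this equals $T_u\theta$ when $m$ is large in terms of $u$. Apply Proposition \ref{infinite} and Lemma \ref{extend}.

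(2) Let $M$ be twice the point at infinity if $p=3$, and the hyperplane bundle if $p=5$. This is a $\zeta$-invariant theta characteristic, so $\alpha$ is $\zeta$-invariant and takes the values $\pm1$. By Lemma \ref{det} we have $\kappa=\nu\circ\det$ on $\Gamma$.

Let $P^\perp\subset L_\ell$ be the $\Psi$-annihilator of $\calO_\ell P$. As $\Psi$ is unimodular, $L_\ell/P^\perp$ is dual to $\calO_\ell P$, and $P^\perp$ is a free $\calO_\ell$-module with a basis $P,e$. For $l\in\calO_\ell P$ we have $T_l\theta=\epsilon(l)\theta$, where $\epsilon:\calO_\ell P\to\{\pm1\}$ is a $\zeta$-invariant character. It is trivial, since $\epsilon(l)^p=\epsilon(\sum_j\zeta^jl)=1$. Therefore
\begin{equation}\label{period}
T_{v+l}\theta=T_v\theta\qquad(v\in P^\perp\otimes\bbQ,\ l\in\calO_\ell P).
\end{equation}
Now put
$$v(a,c,d)=\frac{a}{\ell^4}P+\frac{c}{\ell^2}P+\frac{d\,\bar a}{a\,\ell^2}\,e,\qquad
f=\sum_{a\in A}\ \sum_{c\in\calO/\ell^2}\ \sum_{d\in\mu}\nu(d)\,T_{v(a,c,d)}\theta.$$
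The sum is well defined by \eqref{period}. Both $A$ and $\mu$ inject into $\calO/\ell^2$, so the vectors $v(a,c,d)$ are distinct modulo $L_\ell$. Hence $f\ne0$ by \ref{trans}.

Let $\gamma\in\Gamma_A(P,m)$, with $\gamma P\equiv a_0P$. Modulo $\ell^m$ it preserves the flag $\calO_\ell P\subset P^\perp\subset L_\ell$. It acts by $a_0$ on the first graded piece and by $\bar a_0^{-1}$ on the last. Putting $d_0=\det\gamma$, we get
$$\gamma e\equiv(d_0\bar a_0/a_0)\,e+c_0P \bmod\ell^m$$
for some $c_0\in\calO_\ell$. Consequently
$$\gamma v(a,c,d)\equiv v\big(aa_0,\ ca_0+c_0d\bar a/a,\ dd_0\big)\bmod\ell^{m-4}L_\ell.$$
The map on the triples $(a,c,d)$ is a permutation. Since $\gamma T_v\theta=\nu(d_0)T_{\gamma v}\theta$ and $T_v\theta$ is locally constant in $v$, we conclude that $\gamma f=f$ for large $m$.

Finally $\gamma P_{\mathfrak l}\equiv P_{\mathfrak l}\bmod\ell^m$, by the definition of $A$. So for each $u\in\bbQ_\ell P_{\mathfrak l}$, the function $T_uf$ is fixed by $\Gamma_A(P,m)$ when $m$ is large. Again we apply Proposition \ref{infinite} and Lemma \ref{extend}.
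\end{proof}

\section{Torsion points and isogenies}

\subsection{Known results}\label{known}
We use the following facts.

(a) If $Y$ is a smooth geometrically connected variety over $k$ with $q(Y_\bbC)>\dim Y$, then $Y(k)$ is not Zariski dense. This is Faltings' theorem \cite{F2}, applied to the Albanese image of $Y$, which is not a translate of an abelian subvariety.

(b) Let $\mathcal A$ be an abelian scheme over a $k$-variety $B$ of dimension at most one, and let $d\geq1$. The $\ell$-primary torsion of $\mathcal A_b(k')$ is bounded for $[k':k]\le d$ and $b\in B(k')$ (\cite{CT2}, Part II).

(c) If in (b) $B$ is a smooth geometrically connected curve, then for all but finitely many $b\in B(k)$ the Galois image on the $\ell$-adic Tate module has bounded index in the image of $\pi_1(B)$ (\cite{CT2}, Part I). Hence it contains a fixed open subgroup of that image.

\subsection{Proposition}\label{sparse}
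{\it There is an integer $m_0\ge1$, depending only on $p$ and $\ell$, with the following property. For every number field $k\ni\zeta$, the set of $s\in S(k)$ such that $J_s[\ell^{m_0}]$ contains an admissible element with Galois stable $A$-orbit is not Zariski dense in $S$. Its image in $S/G$ is not Zariski dense either.}

\begin{proof}
Let $K_m$ be the set of $P\in L_\ell$ which are admissible modulo $\ell^m$ and satisfy $q(S(\Gamma_A(P,m)))\le\dim S$. These sets are compact and decreasing, and their intersection is empty by Theorem \ref{Main} (2). So some $K_{m_0}$ is empty.

The $A$-orbits of admissible elements of $J[\ell^{m_0}]$ form a finite \'etale cover of $S$ over $k$. A connected component with a $k$-point is geometrically connected, and over $\bbC$ it is one of the $S(\Gamma_A(P,m_0))$. By \ref{known} (a) its $k$-points are not dense. This proves the first assertion. Our set is stable under $G(k)$, so its closure is $G$-stable, and the second assertion follows.
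\end{proof}

\subsection{Theorem}\label{torsion}
{\it Let $p=3$ and $\zeta\in k$. For every prime $\ell$ there is an $m$ such that for no Picard curve over $k$ does $J(k)$ contain a submodule isomorphic to $\calO/\ell^m$.}

\begin{proof}
Let $\ell^b$ be the number of $\ell$-power roots of unity in $k$. Let $\calE$ be the set of $s\in S(k)$ such that $J_s(k)$ contains $\calO/\ell^{m_0+b}$. The Weil pairing on this submodule is killed by $\ell^b$. So $\ell^b$ times a generator is a rational admissible element of $J_s[\ell^{m_0}]$. By Proposition \ref{sparse}, the closure $Y$ of $\calE$ is a $G$-stable subvariety of dimension at most 2.

The discriminant $\Delta$ of the quartic has weight 36. Hence $B=Y\cap\{\Delta=1\}$ has dimension at most one, and each $s\in\calE$ becomes $G$-equivalent to a point of $B$ over an extension of $k$ of degree at most 36. By \ref{known} (b), the $\ell$-primary torsion of $J_s(k)$ is bounded on $\calE$.
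\end{proof}

\subsection{Proof of Theorem \ref{A}}
Take $m$ as in Theorem \ref{torsion} for the field $k(\zeta)$. Suppose that $P\in J(k)$ has order $\ell^{m+1}$, and let $\mathfrak a\subset\calO$ be its annihilator. This ideal is stable under complex conjugation. If $\zeta\notin k$, the reason is that $\Gal(k(\zeta)/k)$ fixes $P$ and acts on $\calO$ by conjugation. If $\ell\not\equiv1\bmod3$, the reason is that only one prime lies over $\ell$. Since $\mathfrak a\cap\bbZ=\ell^{m+1}\bbZ$, we get $\mathfrak a\subset\ell^m\calO$. Then $\calO P\subset J(k(\zeta))$ contains a copy of $\calO/\ell^m$, a contradiction. So the $\ell$-primary torsion of $J(k)$ has order at most $\ell^{6m}$. \qed

\subsection{Lemma}\label{hermite}
{\it Let $\zeta\in k$. There is a finite extension $k'/k$ with the following property. Let $J$ be as in Theorem \ref{B}, and let $\chi:\Gal(\bar k/k)\to(\calO/\ell^m)^*$ be the character of a Galois stable submodule of $J[\ell^m]$ isomorphic to $\calO/\ell^m$, where $m\ge3(m_0+1)$. Then on $\Gal(\bar k/k')$ the character $\chi\bmod\ell^{m_0}$ takes values in $\langle\zeta\rangle\times A$.}

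\begin{proof}
Let $\sigma$ belong to an inertia group at a prime not dividing $p\ell$. Its eigenvalues on the $p$-adic and $\ell$-adic Tate modules are the same, and they are roots of unity (\cite{G}). The group $J[1-\zeta]$ is generated by differences of ramification points, which are rational. So $\sigma\equiv1\bmod(1-\zeta)$ on the $p$-adic Tate module. A root of unity congruent to 1 modulo $1-\zeta$ is a power of $\zeta$. Thus $\sigma^p$ is unipotent, and $(\sigma^p-1)^3=0$ on $L_\ell$. It follows that $\chi(\sigma)^p\equiv1\bmod\ell^{m_0+1}$.

So $\chi^p\bmod\ell^{m_0+1}$ is unramified outside $p\ell$. By the Hermite--Minkowski theorem, all such characters become trivial over one finite extension $k'$. Now let $x$ lie in a factor of $\calO_\ell$, with $\prod_j(x-\zeta^j)\equiv0\bmod\ell^{m_0+1}$. All but at most one of the $x-\zeta^j$ divide $1-\zeta$, and $(1-\zeta)^{p-1}$ divides $\ell$ in $\calO_\ell$. Hence $x\equiv\zeta^j\bmod\ell^{m_0}$ for some $j$.
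\end{proof}

\subsection{Proof of Theorem \ref{B}}
Changing $c$ twists $J$ by a character with values in $\langle\zeta\rangle$, which does not affect Galois stable submodules. So the hypothesis on $J[\ell^m]$ defines a subset $\calE_m$ of $M_{0,5}(k)$. These subsets decrease with $m$.

Let $m\ge3(m_0+1)$ and take a curve belonging to $\calE_m$. Over the field $k'$ of Lemma \ref{hermite} we can twist it so that $\chi\bmod\ell^{m_0}$ takes values in $A$. By Proposition \ref{sparse} for $k'$, the set $\calE_m$ lies in the union of a finite set and finitely many smooth geometrically connected curves $B\subset M_{0,5}$. After shrinking, we may assume that each $B$ lifts to $S$.

We claim that $\calE_m\cap B$ is finite for large $m$. Otherwise the open subgroup in \ref{known} (c) stabilizes the span of an admissible element of $L/\ell^m$ for every $m$. By compactness it stabilizes $\calO_\ell P$ for an admissible $P\in L_\ell$. It then preserves the flag $\calO_\ell P\subset P^\perp\subset L_\ell$, and so it is solvable. The geometric monodromy over $B$ is therefore virtually solvable, hence finite (\cite{De}, 4.2.9). So the Jacobians over $B$ are isotrivial, contradicting the Torelli theorem.

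Thus $\calE_m$ is finite for large $m$, and so it equals $\bigcap_n\calE_n$ for large $m$. For a point of this intersection, the same compactness argument shows that the Galois image on $L_\ell$ is solvable. By Faltings \cite{F1} the representation is semisimple and endomorphisms of $J$ span its commutant. So the identity component of the Zariski closure of the image is a torus, and $J$ is of CM type. \qed

\section{Brauer groups of $K3$ surfaces}
In this section $p=5$. Let $\Sigma\subset\bbC^5$ be the set of $\lambda$ with distinct coordinates. Over $\Sigma$ we have the two families
$$C_\lambda:\ y^5=\prod(x-\lambda_i),\qquad C'_\lambda:\ y^5=c(\lambda)^2\prod(x-\lambda_i).$$
The next lemma is a formula of Thomae type. Such formulas for these curves are due to Koike \cite{Koi}. We give a direct proof of the version we need.

\subsection{Lemma}\label{thomae}
{\it For a suitable $\alpha$, the monodromy group of $\{C'_\lambda\}$ lies in $\Gamma_\alpha$, and $\kappa$ is trivial on it.}

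\begin{proof}
Let $R_i$ be the ramification point over $\lambda_i$, and let $H$ be the fibre over $\infty$. Then $5R_i\sim\sum_jR_j\sim H$, and $2H$ is canonical. On both families put
$$M=R_2+2R_3+3R_4+4R_5-H.$$
It differs from $H$ by a 5-torsion class. The above relations show that its class is invariant under cyclic permutation of the indices. A $\zeta$-eigenvector in $H^0(M)$ is a function $y^jr(x)$ with $0\le j\le4$, where $r$ has at most $j$ poles and vanishes to order at least $j+1$ at $\infty$. Hence $h^0(M)=0$. Let $\alpha$ be the semicharacter defined by $M$.

First consider $\{C_\lambda\}$. On the universal cover of $\Sigma$ write
$$\theta(\tau(\lambda),0)=\phi(\lambda)\,\eta,\qquad\eta=dx/y^2.$$
The function $\phi$ is holomorphic and nowhere zero, and its monodromy is given by $\kappa^{-1}$. The group $\pi_1(\Sigma)$ is generated by loops around the diagonals. These act on $L$ as squares of the transformations $h$ in Lemma \ref{det}, so with order 5. Therefore $\phi^5$ is single valued.

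We measure vectors of $\tau$ by $|\langle\ ,\ \rangle|^{1/2}$. The norm of $\theta(\tau,0)$ is $\Gamma_\alpha$-invariant. So it is bounded, and it depends only on the isomorphism class of $(C_\lambda,\zeta,M)$. The square of the norm of $\eta$ is a constant times
$$\int_\bbC\prod|x-\lambda_i|^{-4/5}\,|dx\wedge d\bar x|,$$
which has a positive lower bound on bounded subsets of $\Sigma$. It follows that $\phi^5$ extends to an entire function on $\bbC^5$, that $|\phi(t\lambda)|=|t||\phi(\lambda)|$, and that $|\phi|$ is invariant under cyclic permutations. Thus $\phi^5$ is a homogeneous polynomial of degree 5 whose divisor is supported on the diagonals and is cyclically invariant. Up to a constant it is $c(\lambda)$ or $\prod(\lambda_i-\lambda_{i+2})$. The permutation $i\mapsto2i$ interchanges these two up to sign. Applying it to the definition of $M$ if necessary, we may assume that $\phi={\rm const}\cdot c^{1/5}$.

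On the universal cover, multiplying $y$ by $c^{2/5}$ identifies $(C_\lambda,M)$ with $(C'_\lambda,M)$. The form $\eta'=dx/y^2$ on $C'_\lambda$ corresponds to $c^{-4/5}\eta$. Hence $\theta(\tau(\lambda),0)={\rm const}\cdot c(\lambda)\,\eta'$. The right hand side is a single valued non-zero section of the Hodge bundle of $\{C'_\lambda\}$. This means that $\kappa$ is trivial on the monodromy group of this family.
\end{proof}

\subsection{The transcendental lattice}\label{lattice}
Let $\Pi\subset H^2(X_\lambda,\bbZ)$ be generated by the five exceptional curves and the components of the proper transforms of the lines $x_0=0$ and $x_1=\lambda_ix_2$. All these curves are defined over $\bbQ(\lambda)$. By \cite{K}, Lemma 4.2 and its proof, $\Pi$ has rank 10 and discriminant group $(\bbZ/5)^3$, and it is the Picard lattice for very general $\lambda$. Its orthogonal complement $T$ satisfies $5H^2(X_\lambda,\bbZ)\subset\Pi\oplus T$.

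Let $D$ be the fixed curve $v^2=u(u^5-1)$. As in \cite{K}, \S7, the formula
$$(x_0,x_1,x_2,s)=(yu,\ x,\ 1,\ y^3v)$$
gives a dominant rational map from $C'_\lambda\times D$ to $X_\lambda$. So the local system $T\otimes\bbQ$ embeds in $H^1(C'_\lambda,\bbQ)\otimes H^1(D,\bbQ)$. After scaling we get a monodromy equivariant embedding $T\subset L^{\oplus4}$.

\subsection{Proof of Theorem \ref{C}}
Let $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)\in{\rm GL}(2,k)$ send no $\lambda_i$ to $\infty$, and let it act on both $\lambda$ and $(x_1,x_2)$. Then $c(\lambda)^2\prod(x_1-\lambda_ix_2)$ is multiplied by $(\det g)^{15}\prod(g_3\lambda_i+g_4)^{-5}$, a fifth power. So $X_{g\lambda}\cong X_\lambda$ over $k$. Every point of $M_{0,5}(k)$ has a representative in $\Sigma$ with $(\lambda_3,\lambda_4,\lambda_5)=(0,1,r)$ for some $r\in\{2,3,4\}$. It therefore suffices to work over one of these three surfaces $Z\subset\Sigma$.

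For a primitive $Q\in T_\ell$, let $Z_{Q,m}$ be the cover of $Z_\bbC$ defined by the stabilizer of $Q\bmod\ell^m$. It dominates $Z(\Gamma(P,m))$, where $P\in L_\ell$ is a non-zero component of $Q$ under the embedding of \ref{lattice}. By Lemma \ref{thomae} and Theorem \ref{Main} (1), $q(Z_{Q,m})\to\infty$. By compactness there is one $m$ with $q(Z_{Q,m})>2$ for all primitive $Q$.

Apply \ref{known} (a) to the cover of $Z$ formed by the elements of order $\ell^m$ in $T\otimes\bbQ_\ell/\bbZ_\ell(1)$. We obtain a proper closed subset $B\subset Z$ such that for $\lambda\in Z(k)\setminus B$ the Galois invariants of $T\otimes\bbQ_\ell/\bbZ_\ell(1)$ are killed by $\ell^m$. For these $\lambda$, $T\otimes\bbQ_\ell(1)$ has no non-zero invariants, and so $\Pic(X_\lambda)$ has rank 10.

Write $X=X_\lambda$ and $\bar X=X_{\bar k}$, with $\lambda\notin B$. By the Kummer sequence, an $\ell$-primary class $\beta\in\Br(X)$ lifts to $H^2(X,\bbQ_\ell/\bbZ_\ell(1))$. The image $z$ of the lift in $H^2(\bar X,\bbQ_\ell/\bbZ_\ell(1))$ is Galois invariant. By \ref{lattice}, $5z$ is the sum of an element coming from $\Pi$ and the image of an invariant element of $T\otimes\bbQ_\ell/\bbZ_\ell(1)$. The first summand vanishes in $\Br(\bar X)$. So the image of $\beta$ in $\Br(\bar X)$ is killed by $5\ell^m$. Hence the $\ell$-primary part of the image of $\Br(X)$ in $\Br(\bar X)$ has bounded order.

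For $\lambda\in B(k)$ we use Cadoret--Charles \cite{CC}, Theorem 1.2.1: in a family of $K3$ surfaces over a curve, the $\ell$-primary part of $\Br(\bar X)^{\Gal(\bar k/k)}$ is bounded. At the finitely many isolated points of $B$ this group is finite by \cite{SZ}.

Finally, the kernel of $\Br(X)/\Br_0(X)\to\Br(\bar X)$ embeds in $H^1(k,\Pic(\bar X))$. Its order is bounded because $\Pic(\bar X)$ is free of rank at most 20 and the finite subgroups of ${\rm GL}(20,\bbZ)$ have bounded order. \qed

\section{Remaining cases}\label{problems}
Our bounds depend on $\ell$ and $k$, and they are ineffective because they rest on Faltings' theorem. We do not prove bounds for all primes at once, or bounds depending only on the degree of $k$.

Theorem \ref{Main} (2) needs an admissible vector, since it uses the rank one module $P^\perp/\calO_\ell P$. This accounts for the two restrictions in the Introduction. If $\zeta\in k$ and $\ell$ splits in $\calO$, a rational torsion point may be supported at one prime over $\ell$, and then it gives no admissible vector. A Brauer class may come from a vector which is not isotropic, and there we rely on Lemma \ref{thomae}.

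\subsection{Problem}
Does Theorem \ref{A} hold when $\sqrt{-3}\in k$ and $\ell\equiv1\bmod3$? Does Theorem \ref{C} hold when $c(\lambda)^2$ in \eqref{K3} is replaced by an arbitrary element of $k^*$?

\end{document}
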